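\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\seq}{\mathbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the approximation schemes\\ for Baker classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak~\cite{bakergame} proved that monotone first-order optimization problems have
polynomial-time approximation schemes on every class of graphs where the \emph{Baker game} can be won
efficiently in a bounded number of rounds, and that all proper minor-closed classes are of this kind.
We give short self-contained proofs of both results, with the same running times.
For the first, we show that a sentence of quantifier rank $q$ can be evaluated on disjoint copies of strips of
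a layering, provided that the strips overlap in $2^q$ layers; no form of Gaifman's locality theorem is needed.
For the second, we describe one explicit strategy and bound its length directly.
\end{abstract}

\section{Introduction}

Baker~\cite{baker} obtained polynomial-time approximation schemes (PTASes) for many problems on planar graphs by
cutting the graph into strips of consecutive breadth-first search layers and solving the problem exactly in each strip.
The cutting makes sense for any \emph{layering} of a graph $G$, that is, any function $\lambda:V(G)\to\mathbb{Z}$ whose values on adjacent
vertices differ by at most one.  In general, the strips need not be simple enough for an exact solution, and one may have to
delete a few vertices and cut again.  Dvo\v{r}\'ak~\cite{bakergame} described this process by a game,
and called a class of graphs \emph{Baker} if the game can be won on its members in a bounded number of rounds.
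We recall the definitions in Section~\ref{sec-game}.

The problems we consider are given by first-order sentences.  A \emph{graph language} $L$ has a binary symbol for adjacency
and finitely many unary symbols.  An \emph{$L$-interpretation} $G$ is a graph $\overline{G}$ with a set of vertices for each unary symbol;
we apply graph notation directly to $G$.  Let $\varphi$ be a sentence over $L\cup\{X\}$, where $X$ is a further unary symbol.
We write $G,A\models\varphi$, and call $A\subseteq V(G)$ a \emph{solution}, if $\varphi$ holds in $G$ with $X$ interpreted as $A$.
Formulas are built using $\land$, $\lor$, $\neg$ and quantifiers, and their \emph{rank} is the nesting depth of quantifiers.
The sentence $\varphi$ is \emph{$X$-positive} if each occurrence of $X$ lies under an even number of negations, and \emph{$X$-negative} if each
lies under an odd number.  In the former case supersets of solutions are solutions, and we ask for the minimum size $\gamma_\varphi(G)$
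of a solution; an example is the domination number.  In the latter case subsets of solutions are solutions, and we ask for the maximum size
$\alpha_\varphi(G)$; an example is the independence number.

Our aim is a simpler proof of the following two theorems.  The functions $f$ and $s$ measure the time needed to prepare a strategy
for the game and to make one move; see Section~\ref{sec-alg}.

\begin{theorem}[Dvo\v{r}\'ak~\cite{bakergame}]\label{thm-min}
For every $(f,s)$-efficiently Baker class $\CC$, there is an algorithm with the following specification.
The input is an $X$-positive sentence $\varphi$ over $L\cup\{X\}$, a positive integer $k$, and an $n$-vertex $L$-interpretation $G$ with $\overline{G}\in\CC$.
In time $f(n)+O_{\CC,\varphi,k}(n+s(n))$, the algorithm returns a solution of size at most $(1+1/k)\gamma_\varphi(G)$, or correctly reports that there is no solution.
\end{theorem}

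\begin{theorem}[Dvo\v{r}\'ak~\cite{bakergame}]\label{thm-max}
The same holds for $X$-negative sentences $\varphi$, with the returned solution having size at least $(1-1/k)\alpha_\varphi(G)$.
\end{theorem}

We also reprove the other main result of~\cite{bakergame}, that graphs excluding a fixed minor form an $(O(n^2),O(n))$-efficiently Baker class
(Theorem~\ref{thm-minor}).  For these graphs, both schemes thus run in quadratic time.

The proof of Theorems~\ref{thm-min} and~\ref{thm-max} in~\cite{bakergame} starts from a version of Gaifman's locality theorem~\cite{gaifman} that preserves positivity,
itself a substantial result of Dawar et al.~\cite{dawar}.  The resulting normal form speaks about scattered sets of vertices.  These have to be
apportioned among the strips, and the normal form has to be restored in each round of the game.
We avoid all of this.  If consecutive strips overlap in $2^q$ layers, then a sentence of rank $q$ can be translated to their
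disjoint union by a single rewriting rule, which halves the overlap at each quantifier (Lemma~\ref{lemma-split}).
The rule changes neither the rank nor the signs of the occurrences of $X$.
Applying it once per round, we turn $G$ into a graph of bounded treedepth in which most vertices of $G$ have just one copy, and there we solve the problem exactly.
Apart from basic facts on Ehrenfeucht--Fra\"{\i}ss\'e games and the linear bound on the number of edges of graphs excluding a minor, we prove everything we use.

The paper has two independent parts.  In Section~\ref{sec-game}, we define the game and win it on graphs with a forbidden minor.
In Section~\ref{sec-ptas}, we give the translation and deduce Theorems~\ref{thm-min} and~\ref{thm-max}; this part needs only the definitions
from Sections~\ref{sec-rules} and~\ref{sec-alg}.

\subsection{Related results}

For proper minor-closed classes, approximation schemes for these problems were first obtained by Dawar et al.~\cite{dawar}, using the minor structure theorem.
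Mezei, Wrochna and \v{Z}ivn\'y~\cite{mwz} applied the Baker game to valued constraint satisfaction problems.
Dvo\v{r}\'ak~\cite{meta} later gave a PTAS for monotone first-order maximization on the more general efficiently fractionally treewidth-fragile classes.
That proof relies on quantifier elimination for classes with bounded expansion, and it does not cover minimization.

The idea of replacing $G$ by a simpler graph with few duplicated vertices comes from Dvo\v{r}\'ak's \emph{thin systems of overlays}~\cite{thin},
and so do the averaging arguments in Sections~\ref{sec-min} and~\ref{sec-max}.  It is noted in~\cite{bakergame} that Baker classes have such systems.
However, the overlays of~\cite{thin} are only required to preserve short walks, and they were not thought suitable for general
first-order properties~\cite{meta}.  Our contribution is that the overlays arising from the game do preserve these properties.
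The halving in our proof is borrowed from the textbook Ehrenfeucht--Fra\"{\i}ss\'e argument for linear orders~\cite{libkin}.
Locality theorems preserving a suitable rank were developed for model checking by Grohe, Kreutzer and Siebertz~\cite{gks}, and recently
simplified by Grohe and Schweikardt~\cite{gs} and by Dreier and Toru\'nczyk~\cite{dt}.  They apply to arbitrary structures
and still involve scattered sets; we can do without these because a layering is given.

The decomposition in Section~\ref{sec-regions} is not new.  It goes back to Andreae~\cite{andreae}, and was developed by Abraham et al.~\cite{abraham}
and van den Heuvel et al.~\cite{heuvel}.  Dvo\v{r}\'ak~\cite{bakergame} uses it as well, and both of our layerings have counterparts in his argument.
He builds the strategy by composing strategies for subgraphs, quotients, clique-sums and chordal graphs.
We replace these compositions by a loop of four steps and one induction.

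\section{Baker game}\label{sec-game}

\subsection{Rules of the game}\label{sec-rules}

Fix a graph $G$ with a linear ordering of its vertices, and a sequence $\seq{r}=r_1,r_2,\ldots$ of positive integers.
The \emph{Baker game} on $(G,\seq{r})$ is played by Destroyer and Preserver.  A \emph{position} is an induced subgraph of $G$, and the first position is $G$.
In round $i$, at a non-empty position $F$, Destroyer takes one of two actions.
\begin{description}
\item[Delete.] The smallest vertex of $F$ is removed.
\item[Restrict.] Destroyer presents a layering $\lambda$ of $F$, Preserver picks an interval $I$ of at most $r_i$ integers,
and the next position is $F[\lambda^{-1}(I)]$.
\end{description}
Destroyer \emph{wins in $t$ rounds} if the position becomes empty after at most $t$ rounds, however Preserver plays.

\subsection{Regions and their layerings}\label{sec-regions}

Let $G$ be a $K_h$-minor-free graph, where $h\ge 2$.  We recursively define connected sets of vertices called \emph{regions},
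and for each region $C$ a connected set $P_C\subseteq C$, its \emph{part}.  The vertex sets of the components of $G$ are regions.
Suppose $C$ is a region and the parts of all regions strictly containing it have been defined.  A \emph{guard} of $C$ is a region $D\supsetneq C$
such that $P_D$ has a neighbor in $C$.  Pick any vertex $x_C\in C$, and for each guard $D$ take a shortest path in $G[C]$ from $x_C$ to a neighbor of $P_D$.
Let $P_C$ consist of $x_C$ and the vertices of these paths.  The vertex sets of the components of $G[C\setminus P_C]$ become regions.

Any two regions are disjoint or nested, and the parts partition $V(G)$.  The construction also gives the following.
\begin{enumerate}[(a)]
\item Every edge leaving a region $C$ ends in the part of a guard of $C$.
\item If $D$ guards $C$, then $P_D$ has a neighbor in $P_C$.
\item If $D$ guards $C$, then $D$ guards every region $C'$ with $C\subseteq C'\subsetneq D$.
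\end{enumerate}
We order $V(G)$ so that, for each region $C$, the vertices of $P_C$ precede all other vertices of $C$.

For each region $C$, we define two layerings of $G[C]$.  Let $\mu_C(v)$ be the distance from $x_C$ to $v$ in $G[C]$.
Let $\lambda_C(v)$ be the same distance when edges with both ends in one part have length $0$, and all other edges have length $1$.
For a region $D\subseteq C$, the function $\lambda_C$ is constant on $P_D$, and we denote this value by $\lambda_C(D)$.

\begin{lemma}\label{lemma-regions}
Let $C$ be a region.
\begin{enumerate}[\rm(i)]
\item $C$ has fewer than $h$ guards, and $\mu_C$ takes each value at most $h$ times on $P_C$.
\item Each region $D\subsetneq C$ has a guard $E\subseteq C$ with $\lambda_C(D)=\lambda_C(E)+1$.
Moreover, $\lambda_C(D')\ge\lambda_C(D)$ for every region $D'\subseteq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (c), of any two guards of $C$ the larger guards the smaller, so by (b) their parts are adjacent.
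Hence the parts of the guards form a clique minor, and there are fewer than $h$ of them.
As $\mu_C$ is injective on each of the paths forming $P_C$, (i) follows.

By (a), every path in $G[C]$ from $x_C$ to $D$ enters $D$ by an edge of length $1$ from the part of a guard $E\subseteq C$ of $D$.
Choose such a guard with $\lambda_C(E)$ minimum.  Then $\lambda_C\ge\lambda_C(E)+1$ throughout $D$, and by (b) equality holds on $P_D$.
\end{proof}

\subsection{Forbidden minors}\label{sec-minors}

On the graph ordered as above, Destroyer repeats the following \emph{phase} until the position is empty.
\begin{enumerate}
\item Restrict, placing the $j$-th component of the position in layer $jr$, where $r$ is the current term of $\seq{r}$.
At most one component survives.  Let $C$ be the region whose part contains the smallest surviving vertex.
\item Restrict with $\lambda_C$.
\item Restrict with $\mu_C$.
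\item Delete until no vertex of $P_C$ is left.
\end{enumerate}
By (a), all neighbors of $C$ outside $C$ precede $P_C$ in the ordering.  The connected position reached in step~1 therefore lies in $C$,
and steps~2 and~3 are legal.  Step~4 deletes only vertices of $P_C$, as they come first in $C$.

\begin{lemma}\label{lemma-win}
This strategy wins in a number of rounds bounded in terms of $h$ and $\seq{r}$ only.
\end{lemma}
\begin{proof}
Put $T_0=0$, and for $i\ge 1$ let
$$R_i=\max\{r_j:j\le T_{i-1}+3\}\qquad\text{and}\qquad T_i=T_{i-1}+3+hR_i.$$
By induction and Lemma~\ref{lemma-regions}(i), in phase $i$ Preserver's intervals have at most $R_i$ elements, at most $hR_i$ vertices are deleted,
and the phase is over by round $T_i$.  It remains to bound the number of phases.

Let $C_1,\ldots,C_N$ be the regions selected during a play.  For $j>i$, the part of $C_j$ contains a vertex that survived phase $i$.
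Hence $C_1\supsetneq\cdots\supsetneq C_N$, and because of step~2,
\begin{equation}\label{eq-few}
\text{$\lambda_{C_i}(C_j)$ takes at most $R_i$ values as $j$ ranges over $i+1,\ldots,N$.}
\end{equation}
Let $g_h(i)=i$.  For $m=h-1,\ldots,0$, let $g_m(i)$ be the result of applying $g_{m+1}$ to $i+1$ repeatedly, $R_i$ times.
Note that $g_m(i)\ge i$.  We prove by downward induction on $m$ that
\begin{center}
\emph{if $g_m(i)\le N$, then $C_i$ and $C_{g_m(i)}$ have fewer than $m$ common guards.}
\end{center}
For $m=0$ the conclusion is impossible, so $N<g_0(1)$ and Destroyer wins in $T_{g_0(1)}$ rounds.

The case $m=h$ is given by Lemma~\ref{lemma-regions}(i).  Let $m<h$, and suppose that $M$ is a set of $m$ common guards of $C_i$ and $C_{g_m(i)}$.
Put $i_0=i+1$ and $i_{a+1}=g_{m+1}(i_a)$, so that $i_{R_i}=g_m(i)$.  Fix $a$ with $0\le a<R_i$, and let $D=C_{i_a}$ and $D'=C_{i_{a+1}}$.
By (c), all members of $M$ guard both $D$ and $D'$, and by the induction hypothesis no other region does.
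Lemma~\ref{lemma-regions}(ii) gives a guard $E\subseteq C_i$ of $D'$ with $\lambda_{C_i}(D')=\lambda_{C_i}(E)+1$.
The members of $M$ strictly contain $C_i$, so $E\notin M$, and thus $E$ does not guard $D$.  Since $E$ and $D$ both contain $D'$, they are nested, and (c) forces $E\subseteq D$.
Using Lemma~\ref{lemma-regions}(ii) again,
$$\lambda_{C_i}(D')>\lambda_{C_i}(E)\ge\lambda_{C_i}(D).$$
So $\lambda_{C_i}$ takes $R_i+1$ distinct values on $C_{i_0},\ldots,C_{i_{R_i}}$, contrary to~\eqref{eq-few}.
\end{proof}

\subsection{Algorithmic considerations}\label{sec-alg}

Following~\cite{bakergame}, a class $\CC$ is \emph{$(f,s)$-efficiently Baker} if there are algorithms $\Aa_1$ and $\Aa_2$ as follows.
Given an $n$-vertex graph $G\in\CC$, the algorithm $\Aa_1$ computes an ordering of $V(G)$, and possibly auxiliary data, in time $f(n)$.
For every sequence $\seq{r}$ there is an integer $t$, independent of $G$, such that $\Aa_2$ wins the game on $(G,\seq{r})$ in $t$ rounds,
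spending time $s(m)$ at a position with $m$ vertices.  It may consult the auxiliary data and its records from earlier rounds of the play.

We work on a word RAM with layer numbers of $O(\log n)$ bits, and we take the time bound $s$ to be superadditive, as $cn^a$ is for every $a\ge 1$.
The latter convention is implicit in~\cite{bakergame}, where the costs of moves at different positions are added up just as they are here.
For arbitrary $s$, both proofs give the running time with $s(n)$ replaced by a sum $\sum_j s(n_j)$, where $n_j\le n$ and $\sum_j n_j=O(n)$.

\begin{theorem}[Dvo\v{r}\'ak~\cite{bakergame}]\label{thm-minor}
For every $h$, the $K_h$-minor-free graphs form an $(O(n^2),O(n))$-efficiently Baker class.
\end{theorem}
\begin{proof}
We may assume $h\ge 2$.  An $n$-vertex $K_h$-minor-free graph has $O(n)$ edges~\cite{mader} and at most $n$ regions.
The guards, the part and the two layerings of a region are found by graph searches in time $O(n)$.  Thus $\Aa_1$ can compute the ordering and tabulate all
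the layerings $\lambda_C$ and $\mu_C$ in time $O(n^2)$.  The algorithm $\Aa_2$ plays the strategy of Lemma~\ref{lemma-win}.
A move requires only finding the components of the position or reading the tables for its vertices, which takes time linear in the size of the position.
\end{proof}

\section{Polynomial-time approximation schemes}\label{sec-ptas}

\subsection{Splitting along a layering}\label{sec-split}

Fix an integer $q\ge 0$, let $w=2^q$, and let $\ell\ge w$ be an integer.  Let $G$ be an $L$-interpretation, $S$ a subset of $V(G)$, and $\lambda$ a layering of $G-S$.
For $j\in\mathbb{Z}$, the $j$-th \emph{strip} is
$$V_j=\{v\in V(G)\setminus S:\ j\ell\le\lambda(v)<(j+1)\ell+w\}.$$
The \emph{split} $H$ of $G$ consists of $G[S]$ and pairwise disjoint, non-adjacent copies of the graphs $G[V_j]$.
Each copy of a vertex $v$ has the same neighbors in $S$, and satisfies the same unary symbols of $L$, as $v$ does.
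The \emph{projection} $\pi:V(H)\to V(G)$ sends each copy to its original and fixes $S$; it is surjective on both vertices and edges.
The \emph{height} of the copy of $v$ in the $j$-th strip is $\lambda(v)-j\ell$.  For integers $0\le a<b\le w$, we equip $H$ with a new unary symbol for the set
$$U_{a,b}=S\cup\{x\in V(H)\setminus S:\ b\le \operatorname{height}(x)<a+\ell\}.$$

\begin{lemma}\label{lemma-split}
From a sentence $\varphi$ over $L\cup\{X\}$ of rank at most $q$, one can compute a sentence $\varphi'$ of rank at most $q$, depending only on $\varphi$ and $q$,
such that for every split as above and every $A\subseteq V(G)$,
$$G,A\models\varphi\quad\text{if and only if}\quad H,\pi^{-1}(A)\models\varphi'.$$
If $\varphi$ is $X$-positive, then so is $\varphi'$.
\end{lemma}
\begin{proof}
We use two properties of the sets $U_{a,b}$.
\begin{enumerate}[(A)]
\item \emph{On $U_{a,b}$, the map $\pi$ is injective and preserves both adjacency and non-adjacency.}
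This needs checking only for two vertices in different strips.  The layers of their originals differ by at least
$\ell+b-(a+\ell-1)\ge 2$, so the originals are distinct and non-adjacent.
\item \emph{If $a<c<b$, then $U_{a,b}\subseteq U_{a,c}\cap U_{c,b}$ and $\pi(U_{a,c}\cup U_{c,b})=V(G)$.}
The inclusion is clear.  Each vertex outside $S$ has a copy whose height is in $\{c,\ldots,c+\ell-1\}$.  This copy is in $U_{a,c}$ if its height is less than $a+\ell$.
Otherwise it is in $U_{c,b}$, as $a+\ell\ge b$.
\end{enumerate}

Replace each $\forall$ by $\neg\exists\neg$.  For $0\le a<b\le w$ with $b-a=2^p$ and a formula $\psi$ of rank at most $p$, define $\psi^{a,b}$ recursively.
Atomic formulas are unchanged, the translation commutes with $\land$, $\lor$ and $\neg$, and with $c=(a+b)/2$,
$$\bigl((\exists z)\,\chi\bigr)^{a,b}\ \equiv\ (\exists z)\bigl[U_{a,c}(z)\land\chi^{a,c}\bigr]\ \lor\ (\exists z)\bigl[U_{c,b}(z)\land\chi^{c,b}\bigr].$$
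We claim that for every tuple $\bar{x}$ of vertices of $U_{a,b}$,
$$G,A\models\psi(\pi(\bar{x}))\quad\text{if and only if}\quad H,\pi^{-1}(A)\models\psi^{a,b}(\bar{x}).$$
We use induction on $\psi$.  The atomic case follows from (A), and the connectives are immediate.  Let $\psi\equiv(\exists z)\,\chi$.
By (B), the tuple $\bar{x}$ lies in both $U_{a,c}$ and $U_{c,b}$, so the induction hypothesis applies to $(\bar{x},z)$ for any $z$ in either set.
Hence a witness for either disjunct projects to a witness in $G$.  Conversely, by (B) a witness in $G$ has a preimage in one of the two sets, and this preimage
witnesses the corresponding disjunct.

Now let $\varphi'\equiv\varphi^{0,w}$.  The translation preserves the rank, as well as the parity of the number of negations above each occurrence of $X$.
\end{proof}

\subsection{Overlays of bounded depth}\label{sec-overlays}

An \emph{elimination forest} of a graph $H$ is a rooted forest on $V(H)$ such that each edge of $H$ joins a vertex to one of its ancestors.
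A \emph{root path} is a path of the forest starting in a root, and the \emph{depth} is the maximum number of vertices of a root path.
From now on, constants in the $O$-notation may depend on $\CC$, $\varphi$ and $k$.

\begin{lemma}\label{lemma-overlay}
Let $\CC$ be an $(f,s)$-efficiently Baker class.  Given a sentence $\varphi$ over $L\cup\{X\}$, a positive integer $k$, and an $n$-vertex $L$-interpretation $G$ with $\overline{G}\in\CC$,
we can compute in time $f(n)+O(n+s(n))$ a sentence $\varphi^\star$ of size $O(1)$, which is $X$-positive if $\varphi$ is, and a list of $O(1)$ pairs $(H,\pi)$ such that
\begin{enumerate}[\rm(i)]
\item each $H$ is an interpretation with $O(n)$ vertices, given with an elimination forest of depth $O(1)$, and $\pi:V(H)\to V(G)$ is surjective;
\item for each pair and each $A\subseteq V(G)$, we have $G,A\models\varphi$ if and only if $H,\pi^{-1}(A)\models\varphi^\star$;
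\item for each $v\in V(G)$, the average of $|\pi^{-1}(v)|$ over the list is at most $1+1/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the rank of $\varphi$, and put $w=2^q$, $\ell_i=2^{i+1}kw$ and $r_i=\ell_i+w$.  Run $\Aa_1$, and let $t$ be such that $\Aa_2$ wins in $t$ rounds for this sequence $\seq{r}$.
The list has one pair for each choice of \emph{shifts} $\sigma_i\in\{0,\ldots,\ell_i-1\}$, $i=1,\ldots,t$.

Given the shifts, we construct interpretations $H_0=G,H_1,\ldots,H_t$, each a split of the previous one.  We also maintain a set $S\subseteq V(H_i)$, initially empty,
and an elimination forest of $H_i[S]$ of depth at most $i$.  The invariant is that $H_i-S$ is a disjoint union of pairwise non-adjacent non-empty \emph{pieces}, and that each piece
\begin{itemize}
\item is a copy of the position reached after $i$ rounds of a recorded play against $\Aa_2$, and
\item is assigned a root path (possibly empty) with at most $i$ vertices that contains all its neighbors in $S$.
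\end{itemize}
Initially, $G$ is the only piece.  To construct $H_i$, ask $\Aa_2$ for its action in each piece of $H_{i-1}$.
If the action is Restrict, give the piece the layering that $\Aa_2$ presents.
If it is Delete, move the smallest vertex of the piece to $S$, attach it to the forest at the end of the piece's root path (as a new root if the path is empty),
extend the path by this vertex, and put the rest of the piece in layer $0$.
Together these layerings form a layering of $H_{i-1}-S$.  Add $\sigma_i$ to it, and let $H_i$ be the resulting split with $\ell=\ell_i$.

The new pieces are the copies of the non-empty intersections of an old piece with a strip, and each inherits the root path of the old piece.
After Restrict, such an intersection is a legal answer of Preserver, since a strip has $r_i$ layers.  After Delete, it is the whole rest of the piece.
So the invariant is preserved.  Since $\Aa_2$ wins in $t$ rounds, $H_t$ has no pieces, and thus it has an elimination forest of depth at most $t$.
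Let $H=H_t$, and let $\pi$ be the composition of the projections.  A split at most doubles the number of vertices, so (i) holds.
Applying Lemma~\ref{lemma-split} $t$ times, with fresh unary symbols each time, gives $\varphi^\star$ and (ii).

For (iii), choose the shifts independently and uniformly at random.  Given $\sigma_1,\ldots,\sigma_{i-1}$, a vertex of $H_{i-1}-S$ has two copies in $H_i$
for exactly $w$ values of $\sigma_i$, and one copy otherwise.  Vertices of $S$ are not duplicated.  Therefore the expectation of $|\pi^{-1}(v)|$ is at most
$$\prod_{i=1}^t\Bigl(1+\frac{w}{\ell_i}\Bigr)\le \exp\Bigl(\frac{1}{2k}\Bigr)\le 1+\frac1k.$$

Each $H_i$ has at most $|E(H_t)|\le t2^tn$ edges, so each split can be built in time $O(n)$, using radix sort to group the vertices by piece and strip.
Superadditivity gives $s(m)\le s(n)/\lfloor n/m\rfloor\le 2ms(n)/n$ for $1\le m\le n$.  The pieces of $H_i$ have at most $n$ vertices each and $O(n)$ in total,
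so the calls to $\Aa_2$ take time $O(s(n))$.  The algorithm need not know $t$: it can treat all choices of shifts round by round, and stop when no piece is left.
\end{proof}

On graphs of bounded depth, the problems can be solved exactly.  This is an easy special case of the optimization version~\cite{als} of Courcelle's theorem~\cite{courcelle}.
We include the standard proof for completeness.

\begin{lemma}\label{lemma-dp}
Given a sentence $\psi$ and an interpretation $H$ with an elimination forest of depth at most $t$, we can find in time $O_{\psi,t}(|V(H)|)$
a smallest and a largest set $B$ with $H,B\models\psi$, or decide that there is none.
\end{lemma}
\begin{proof}
Join the trees under a dummy root.  For a node $v$, let $Q_v$ be the tuple of vertices of $H$ on the path from the root to $v$.
A \emph{block at $v$} is the interpretation induced by $Q_v$ and the subtrees of some children of $v$.  The \emph{type} of a subset $B$ of the block
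records which formulas of rank at most that of $\psi$ the tuple $Q_v$ satisfies in the block, with $X$ interpreted as $B$.
There are $O_{\psi,t}(1)$ types (see~\cite{libkin}), and the type determines $B\cap Q_v$.

Two blocks at $v$ using disjoint sets of children share only $Q_v$, and no edge joins them outside $Q_v$.  Hence the type of a set in their union
is determined by its types in the two blocks: in the Ehrenfeucht--Fra\"{\i}ss\'e game, Duplicator answers each move using the strategy for the block where it was made.
Also, the block using all children of $v$ is a block at the parent of $v$, where the type is obtained by forgetting the last entry of $Q_v$.
To carry out these two operations on types, we keep one example of each type met so far, and evaluate the combined examples by brute force.
As there are boundedly many types, the examples have bounded size.

Proceeding from the leaves and adding one child at a time, we compute for each type the minimum and maximum of $|B\setminus Q_v|$ over the sets $B$ of that type.
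This takes $O(|V(H)|)$ steps of constant time.  At the dummy root the type decides $\psi$, and optimal sets are recovered by tracing back.
\end{proof}

\subsection{PTAS for positive FO minimization problems}\label{sec-min}

\begin{proof}[Proof of Theorem~\ref{thm-min}]
For each pair $(H,\pi)$ from Lemma~\ref{lemma-overlay}, use Lemma~\ref{lemma-dp} to find a smallest set $B$ with $H,B\models\varphi^\star$, if there is one.
Return the smallest of the sets $\pi(B)$, or report that there is no solution if no set was found.

Since $\varphi^\star$ is $X$-positive and $B\subseteq\pi^{-1}(\pi(B))$, Lemma~\ref{lemma-overlay}(ii) shows that each $\pi(B)$ is a solution.
Conversely, suppose that $A$ is an optimal solution.  For every pair we have $H,\pi^{-1}(A)\models\varphi^\star$, so $B$ exists and
$|\pi(B)|\le|B|\le|\pi^{-1}(A)|$.  By Lemma~\ref{lemma-overlay}(iii), the right-hand side is at most $(1+1/k)|A|$ on average, and hence for some pair.
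\end{proof}

\subsection{PTAS for negative FO maximization problems}\label{sec-max}

\begin{proof}[Proof of Theorem~\ref{thm-max}]
For each pair $(H,\pi)$ from Lemma~\ref{lemma-overlay}, let $Y$ be the set of vertices of $G$ with exactly one preimage.
Find a largest set $B\subseteq\pi^{-1}(Y)$ with $H,B\models\varphi^\star$, if there is one; Lemma~\ref{lemma-dp} applies, since the inclusion can be expressed using a new unary symbol.
Return the largest of the sets $\pi(B)$, or report that there is no solution if no set was found.

As $B=\pi^{-1}(\pi(B))$, each $\pi(B)$ is a solution, of size $|B|$.  Conversely, suppose that $A$ is an optimal solution.
Since $\varphi$ is $X$-negative, $A\cap Y$ is a solution as well.  Thus $H,\pi^{-1}(A\cap Y)\models\varphi^\star$, so $B$ exists and
$$|B|\ge|A\cap Y|\ge|A|-\sum_{v\in A}\bigl(|\pi^{-1}(v)|-1\bigr).$$
By Lemma~\ref{lemma-overlay}(iii), the right-hand side is at least $(1-1/k)|A|$ on average, and hence for some pair.
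\end{proof}

Let us remark that both proofs also work when the vertices have non-negative weights: give each copy the weight of its original, and replace sizes by weights
in Lemma~\ref{lemma-dp} and in the two arguments above.

\begin{thebibliography}{99}

\bibitem{abraham}
I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar.
Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs.
In \emph{Proc. STOC 2014}.

\bibitem{andreae}
T.~Andreae.
On a pursuit game played on graphs for which a minor is excluded.
\emph{J. Combin. Theory Ser. B} 41 (1986), 37--47.

\bibitem{als}
S.~Arnborg, J.~Lagergren, and D.~Seese.
Easy problems for tree-decomposable graphs.
\emph{J. Algorithms} 12 (1991), 308--340.

\bibitem{baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM} 41 (1994), 153--180.

\bibitem{courcelle}
B.~Courcelle.
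The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
\emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{dawar}
A.~Dawar, M.~Grohe, S.~Kreutzer, and N.~Schweikardt.
Approximation schemes for first-order definable optimisation problems.
In \emph{Proc. LICS 2006}.

\bibitem{dt}
J.~Dreier and S.~Toru\'nczyk.
A rank-preserving locality theorem.
arXiv:2606.23180, 2026.

\bibitem{thin}
Z.~Dvo\v{r}\'ak.
Thin graph classes and polynomial-time approximation schemes.
In \emph{Proc. SODA 2018}. arXiv:1704.00125.

\bibitem{bakergame}
Z.~Dvo\v{r}\'ak.
Baker game and polynomial-time approximation schemes.
In \emph{Proc. SODA 2020}. arXiv:1901.01797.

\bibitem{meta}
Z.~Dvo\v{r}\'ak.
Approximation metatheorems for classes with bounded expansion.
In \emph{Proc. SWAT 2022}. arXiv:2103.08698.

\bibitem{gaifman}
H.~Gaifman.
On local and non-local properties.
In \emph{Proc. Herbrand Symposium, Logic Colloquium '81}, North-Holland, 1982, 105--135.

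\bibitem{gks}
M.~Grohe, S.~Kreutzer, and S.~Siebertz.
Deciding first-order properties of nowhere dense graphs.
\emph{J. ACM} 64 (2017), article 17.

\bibitem{gs}
M.~Grohe and N.~Schweikardt.
A rank-preserving Gaifman normal form.
arXiv:2606.11993, 2026.

\bibitem{heuvel}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European J. Combin.} 66 (2017), 129--144.

\bibitem{libkin}
L.~Libkin.
\emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{mwz}
B.~F. Mezei, M.~Wrochna, and S.~\v{Z}ivn\'y.
PTAS for sparse general-valued CSPs.
In \emph{Proc. LICS 2021}. arXiv:2012.12607.

\end{thebibliography}

\end{document}
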